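\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof.\/}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Zero-temperature phase of the {\em XY\/} spin glass in two dimensions:
Proof of ground-state uniqueness and bounds on the stiffness exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature critical point of the two-dimensional {\em XY\/} spin glass has so far been characterized by heuristic optimization of small samples. We derive results that hold at arbitrarily large sizes. For any nonzero bulk couplings on an open square lattice, bimodal ones included, we prove that the ground state is unique up to a global O(2) transformation for almost every choice of the couplings on the perimeter. Bimodal bulk disorder therefore produces no residual entropy, in contrast to the Ising case. We then prove that the spin and chiral defect energies decay at most algebraically, with stiffness exponents obeying $-2\le\theta_s\le0$ and $\theta_c\ge-1$. This holds for Gaussian couplings, and for bimodal couplings that are given an arbitrarily small width in a boundary layer of logarithmic depth. The proofs combine unique continuation for the torque-balance equations with a bound on the joint density of ground-state bond angles. They do not fix the values of the exponents, and the question of spin-chirality decoupling remains open.
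\end{abstract}

\maketitle

\section{Introduction}

Many spin-glass materials have nearly isotropic or easy-plane moments, yet the rigorous theory of short-range spin glasses deals almost entirely with Ising spins. The standard description of the easy-plane case is the Edwards-Anderson model \cite{ea},
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}J_{xy}\,\bm S_x\cdot\bm S_y ,
\label{eq:H}
\end{equation}
with two-component unit spins. As Villain observed \cite{villain}, frustration makes its ground states non-collinear, so that a discrete chiral degree of freedom accompanies the continuous rotations. In two dimensions both are believed to order only at $T=0$. In the scaling theory \cite{bm,fh}, this critical point is described by the ground-state degeneracy and by the exponents $\theta_s$ and $\theta_c$ with which the energies of spin and chiral defects depend on system size.

Each of these properties has been disputed. Monte Carlo results \cite{jy,rm} suggested that bimodal couplings might cause an extensive degeneracy, as they provably do for Ising spins \cite{ars}. Early defect-energy calculations found $\theta_s<\theta_c$ \cite{kt}, a later one found the two exponents equal \cite{ka}, and analytic work on the Villain form of the model argued against a longer chiral length scale \cite{nhm,nh}. The most complete study known to us is that of Weigel and Gingras \cite{wg,wg0}, who optimized bimodal samples of up to $28\times28$ spins with a genetic matching heuristic. They estimated $\theta_s=-0.329(14)$ and $\theta_c=-0.114(16)$. Since independent runs ended in the same state, they also concluded that the ground state is unique up to the global symmetry.

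Apart from the elementary spin-wave bound $\theta_s\le0$, we know of no proof of any part of this picture for the model (\ref{eq:H}) on the square lattice. The arguments available for Ising spins \cite{ns,ans,ch} use the fact that the bond energies determine the configuration. For planar spins they determine the bond angles only up to sign. A chiral domain can be reflected at little or no cost along a line of nearly collinear spins, and no single coupling detects this. Even for Gaussian couplings, uniqueness and the existence of finite stiffness exponents therefore need a new argument. With bimodal couplings there is the further difficulty that exact coincidences of energy might occur anywhere in the bulk.

Here we overcome both difficulties, at the price of continuously distributed couplings near the boundary. Theorem~\ref{th:unique} proves uniqueness for every size and every bulk sample. Theorem~\ref{th:meta} extends the absence of degeneracy to all metastable states when the boundary spins are fixed. Theorem~\ref{th:stiff} gives power-law lower bounds on both defect energies, for two of the boundary prescriptions of Ref.~\onlinecite{wg}. These bounds are asymptotic statements, but they are much less precise than the numerical estimates. We do not prove $\theta_s<0$ or $\theta_s\ne\theta_c$, and we do not treat samples with $|J_{xy}|=1$ on every boundary bond.

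Section~\ref{sec:model} fixes the notation. Degeneracies are the subject of Sec.~\ref{sec:energy} and defect energies that of Sec.~\ref{sec:walls}. We conclude in Sec.~\ref{sec:concl}.

\section{Model and technical set-up\label{sec:model}}

The sites are $x=(u,v)$ with $1\le u\le M$, $1\le v\le L$ and $L,M\ge3$. Boundaries are open unless we say otherwise. Write $\bm S_x=(\cos\omega_x,\sin\omega_x)$, and let $\phi_e=\omega_y-\omega_x$ be the angle of an oriented bond $e=(x,y)$. Then ${\cal H}=-\sum_eJ_e\cos\phi_e$. Equations between angles hold modulo $2\pi$. A bond is {\em collinear\/} if $\sin\phi_e=0$. In a ground state the torques balance at every site,
\begin{equation}
\sum_yJ_{xy}\sin(\omega_x-\omega_y)=0,
\label{eq:balance}
\end{equation}
which says that the currents $J_e\sin\phi_e$ are conserved.

One identity will control the signs of the angles. Let two configurations be related along a closed loop by $\phi'_e=\chi_e\phi_e+\xi_e$ with $\chi_e=\pm1$. The angles of each configuration sum to zero around the loop, so
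\begin{equation}
2\sum_{e:\,\chi_e=-1}\phi_e=\sum_e\xi_e .
\label{eq:flip}
\end{equation}

In terms of the spin components, the sets and maps whose dimensions we count are semialgebraic. That is, they are defined by finitely many polynomial equations, inequalities and quantifiers. We use the following standard facts about them \cite{bcr}.
\begin{itemize}
\item Maps do not increase dimension. If the fibers of $f$ on $A$ have dimension at most $k$, then $\dim A\le\dim f(A)+k$.
\item Outside a set of lower dimension in its domain, a map is smooth. The same holds locally for each branch of a finite-valued map.
\item A subset of $\mathbb R^P$ has measure zero if and only if its dimension is less than $P$. It then lies in the zero set of a nonzero polynomial, whose coefficients belong to the field generated by the constants defining the set.
\end{itemize}

\section{Energetic properties\label{sec:energy}}

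\subsection{Unique continuation}

The perimeter of the sample is a ring of $P=2(L+M)-4$ sites and $P$ bonds. We call the other sites and bonds {\em inner}. Throughout this section the inner couplings are arbitrary, fixed and nonzero. Let $t_x(\omega)$ be the sum in Eq.~(\ref{eq:balance}) restricted to inner bonds, and let $X$ be the set of configurations with $t_x=0$ at all inner sites.

If $t_x$ is given, together with the angles at $x$ and at all but one of the sites joined to $x$ by inner bonds, then the remaining angle can take at most two values. Propagation of this kind is familiar from inverse problems for resistor networks \cite{cm} and from zero forcing on graphs \cite{aim}. In those linear problems the boundary values and boundary currents determine the interior. Here there is a twofold choice at every step. We call $\omega\in X$ {\em ambiguous\/} if some other $\omega'\in X$ has the same angles and the same torques $t_x$ at all perimeter sites.

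\begin{lemma}\label{le:amb}
The set $X$ has dimension at most $P$, and its ambiguous elements form a set of dimension at most $P-1$.
\end{lemma}

\begin{pf}
Call $u+v$ the level of $(u,v)$, and fix an integer $h$. Use the equation at each inner site of level $\ge h$ to determine its right neighbor, working from left to right. Use the equation at each inner site of level $\le h-1$ to determine its left neighbor, working from right to left. The first sweep determines sites of level $\ge h+1$ from sites of level $\ge h-1$. The second determines sites of level $\le h-2$ from sites of level $\le h$. The sweeps are therefore independent.

Each inner equation determines a different site, so exactly $P$ sites remain free. They include all sites of levels $h-1$ and $h$. The projection of $X$ onto the free angles is finite-to-one, and hence $\dim X\le P$.

Now let $\omega$ be ambiguous, with partner $\omega'$. Let $D$ be the set of sites where they differ, and $h$ the lowest level in $D$. Choose a maximal run of consecutive sites of $D$ on this level,
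\[
x_j=(u+j-1,\,v-j+1),\qquad j=1,\dots,k .
\]
The sites $z_j=(u+j-1,v-j)$, $j=0,\dots,k$, have level $h-1$ and complete the run to a staircase $z_0,x_1,z_1,\dots,x_k,z_k$. The only neighbor of $z_0$ in $D$ is $x_1$, and the only one of $z_k$ is $x_k$. Every other $z_j$ has just the two neighbors $x_j$ and $x_{j+1}$ in $D$.

The angle and the torque at each $z_j$ are the same in both configurations. Given $\omega$ on the first $2k$ sites of the staircase, the conditions at $z_0,\dots,z_{k-1}$ successively leave at most two values for each of $\omega'_{x_1},\dots,\omega'_{x_k}$. The condition at $z_k$ reads
\[
\bm S_{z_k}\times(\bm S'_{x_k}-\bm S_{x_k})=0 .
\]
The vector in parentheses is nonzero, so $\omega_{z_k}$ is restricted to finitely many values.

The staircase consists of free sites. Hence the free angles of $\omega$ lie in a set of dimension at most $P-1$. There are only finitely many staircases, which proves the claim.
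\end{pf}

\subsection{Uniqueness of the ground state}

\begin{theorem}\label{th:unique}
Fix any nonzero inner couplings. For all perimeter couplings $K\in\mathbb R^P$ outside the zero set of a nonzero polynomial, the ground state is unique up to a global {\rm O(2)} transformation.
\end{theorem}

\begin{pf}
The set of $K$ with non-unique ground states is semialgebraic, so it suffices to show that it has measure zero. Let $b$ denote the perimeter spins modulo a common rotation. It ranges over a torus of dimension $P-1$.

Call $b$ {\em special\/} if it belongs to an ambiguous configuration, or if a nonempty proper subset of its $P$ bond angles, oriented around the ring, sums to a multiple of $\pi$. Ambiguity is invariant under rotations. By Lemma~\ref{le:amb}, the special $b$ form a set of dimension at most $P-2$.

We first exclude ground states whose $b$ is special but not completely collinear. Given $b$, choose inner spins that minimize the energy of the inner bonds. This choice does not involve $K$. It gives a ground state for every $K$ that has a ground state with perimeter $b$. For all such $K$, Eq.~(\ref{eq:balance}) on the perimeter fixes the ring currents $K_e\sin\phi_e$ up to a common additive constant. There are two cases.
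\begin{itemize}
\item If no ring bond is collinear, the $K$ compatible with $b$ lie on a line. The pairs $(b,K)$ with $b$ special then form a set of dimension at most $(P-2)+1$.
\item If exactly $k$ ring bonds are collinear, with $1\le k<P$, their currents vanish and the constant is fixed. Only their own $k$ couplings remain free. Such $b$ form a set of dimension at most $P-1-k$.
\end{itemize}
In both cases the $K$ concerned form a set of dimension at most $P-1$, which we discard.

The ground-state energy $E_0$ is concave in $K$, so we may also assume that it is differentiable at $K$. All ground states then have the same values $\cos\phi_e=-\partial E_0/\partial K_e$ on the ring.

Let $\omega$ and $\omega'$ be ground states, and suppose that the perimeter $b$ of $\omega$ is not special. On the ring, $\phi'_e=\chi_e\phi_e$. By Eq.~(\ref{eq:flip}) with $\xi_e=0$, all $\chi_e$ are equal. After a global O(2) transformation the two states thus agree on the perimeter. By Eq.~(\ref{eq:balance}) they also have the same torques $t_x$ there. Since $\omega$ is not ambiguous, $\omega'=\omega$.

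It remains to treat a completely collinear perimeter. After a rotation this perimeter is the same in all ground states, and its currents vanish. Applying Eq.~(\ref{eq:balance}) row by row shows that every ground state is then collinear throughout.

Suppose that $\sigma$ and $\sigma'$ are two such states, written as Ising configurations that agree on the perimeter. The planar configuration $\bm S_x=(\sigma_x,\sigma'_x)/\sqrt2$ has the mean of their energies, so it is a ground state too. Its perimeter is collinear, and hence it is collinear everywhere. This forces $\sigma=\sigma'$.
\end{pf}

The theorem gives almost sure uniqueness for any independent couplings with densities, Gaussian ones in particular. For inner couplings $\pm1$ the exceptional polynomial has rational coefficients, and the perturbation can be made explicit. Take $|K_e|=\exp(\zeta\sqrt{p_e})$, with distinct primes $p_e$ and a rational $\zeta\ne0$ as small as desired. These numbers are algebraically independent by the Lindemann-Weierstrass theorem. Thus {\em every\/} assignment of signs to the bonds has a unique ground state. The Ising model behaves differently, because its entropy comes from local bond patterns in the bulk \cite{ars}.

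Uniqueness implies that the thermal average of $\bm S_x\cdot\bm S_y$ tends to its ground-state value as $T\to0$. The $2\times2$ matrix $Q=\sum_x\bm S_x\bm S_x^{\rm T}$ has trace $LM$, so
\begin{equation}
\sum_{x,y}(\bm S_x\cdot\bm S_y)^2={\rm tr}\,Q^2\ge\tfrac12(LM)^2 .
\end{equation}
The zero-temperature spin-glass susceptibility is therefore extensive, which is the statement $\eta=0$ of Ref.~\onlinecite{wg}.

\subsection{Spectrum of metastable states}

Reference~\onlinecite{wg} left open whether excited states might be degenerate. For generic fixed boundary spins they are not, whatever the couplings.

\begin{theorem}\label{th:meta}
Fix any nonzero inner couplings. For almost every choice of fixed perimeter spins there are finitely many stationary states, and their energies are pairwise distinct.
\end{theorem}

\begin{pf}
Since $\dim X\le P$, the stationary states locally form finitely many smooth branches, outside a null set of perimeter angles. Along a branch, the derivative of the inner-bond energy with respect to a perimeter angle $\omega_x$ is $t_x$. If two branches had equal energies on a set of positive measure, they would have equal energies on an open set. They would then have equal torques there, contrary to Lemma~\ref{le:amb}.
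\end{pf}

\section{Domain walls\label{sec:walls}}

\subsection{Choice of boundary conditions}

For open/domain-wall (O/DW) conditions, take any ground state $\omega$ of the open sample. Put $l_v=\omega_{(1,v)}$ and $r_v=\omega_{(M,v)}$. As in Ref.~\onlinecite{wg}, the defect energy is the least excess energy of a configuration $\omega'$ that satisfies, in every row,
\begin{equation}
\omega'_{(M,v)}-\omega'_{(1,v)}=
\begin{cases}
r_v+\pi-l_v&\text{(spin)},\\
\alpha-r_v-l_v&\text{(chiral)}.
\end{cases}
\label{eq:dw}
\end{equation}
The constant $\alpha$ selects the reflection axis and may depend on the sample. Fixing the edge spins themselves can only raise these energies.

For periodic/antiperiodic (P/AP) conditions, add a seam of bonds from $(M,v)$ to $(1,v)$. Include a twist $\tau\in\{0,\pi\}$ in their angles, and treat $\tau$ as one more variable to be optimized. Then $|E_{\rm P}-E_{\rm AP}|$ is the least excess energy of a configuration with the other value of $\tau$. We write $\Delta E_s$ for either of the two spin defect energies and $\Delta E_c$ for the chiral one.

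Let $w=\lceil\ln M\rceil$ and $L>w$. The {\em layer\/} consists of the first $w+1$ rows of sites and the bonds among them. We make two assumptions.
\begin{itemize}
\item[(a)] The couplings are independent, and $\langle e^{\gamma|J_e|}\rangle_J$ is bounded uniformly in $e$ and in the system size, for some $\gamma>0$.
\item[(b)] In the layer they share a fixed symmetric distribution with density at most $\rho$.
\end{itemize}
This covers the Gaussian model. It also covers the bimodal model in which $|J_e|$ is uniform on $[1-\zeta,1+\zeta]$ inside the layer, for any $0<\zeta<1$.

\begin{theorem}\label{th:stiff}
Assume {\rm(a)} and {\rm(b)}, and let $\epsilon>0$. With probability tending to one as $M\to\infty$, uniformly in $L>w$,
\begin{equation}
\Delta E_s\ge M^{-2-\epsilon},\qquad\Delta E_c\ge M^{-1-\epsilon}.
\label{eq:main}
\end{equation}
Moreover, $\langle\Delta E_s\rangle_J\le CL/M$. At fixed aspect ratio the stiffness exponents therefore obey $-2\le\theta_s\le0$ and $\theta_c\ge-1$.
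\end{theorem}

The inequalities apply to both the lower and the upper limit of $\ln\langle\Delta E\rangle_J/\ln M$. Below, $C$ denotes constants independent of $L$ and $M$, and ``with high probability'' means with probability tending to one. Let ${\cal J}$ be the event that all bonds touching the layer have $|J_e|\le J_*=(\ln M)^2$. By (a), it holds with high probability.

The proof has two parts. We first show that a cheap excitation barely changes any $\cos\phi_e$. We then show that no line across the layer allows the angles to change sign.

\subsection{Response of a single bond}

The first step is a continuous-spin version of the estimates on bond flexibilities for Ising spins \cite{ns,ans}. It is also related to the isolation lemma of combinatorial optimization \cite{mvv}.

\begin{lemma}\label{le:bond}
For each layer bond $e$ there is a random variable $m_e$, with ${\rm Prob}(m_e>A)\le8\rho/A$ for all $A>0$, such that
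\begin{equation}
|\cos\phi'_e-\cos\phi_e|\le\sqrt{2m_e\Delta}
\label{eq:iso}
\end{equation}
for every ground state $\omega$ and every configuration $\omega'$ of excess energy $\Delta$.
\end{lemma}

\begin{pf}
Fix all other couplings. The function $F(J_e)=-E_0$ is convex with slopes in $[-1,1]$, so $\nu=F''$ is a positive measure of mass at most 2. Define
\[
m_e=\sup_{t>0}\;t^{-1}\nu\big((J_e-t,J_e+t)\big).
\]
Any compact subset of $\{m_e>A\}$ is covered by finitely many open intervals $I$ with $|I|<2\nu(I)/A$. They can be chosen to overlap at most twice. Hence $\{m_e>A\}$ has length at most $8/A$, which is the Hardy-Littlewood maximal inequality, and the tail bound follows.

If $m_e<\infty$, then $F$ is differentiable at $J_e$ with $F'=\cos\phi_e$. For every real $t$,
\begin{align*}
F(J_e)-\Delta+t\cos\phi'_e&\le F(J_e+t)\\
&\le F(J_e)+t\cos\phi_e+\tfrac12m_et^2 .
\end{align*}
The first inequality uses $\omega'$ as a trial state. Optimizing over $t$ gives Eq.~(\ref{eq:iso}).
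\end{pf}

The layer has $O(M\ln M)$ bonds, and $\langle\sqrt{m_e}\rangle_J\le C$. Thus, with high probability,
\begin{equation}
\max_em_e\le M^{1+\epsilon},\qquad\sum_e\sqrt{m_e}\le M^{1+\epsilon},
\label{eq:msum}
\end{equation}
where $e$ runs over the layer.

\subsection{Distribution of bond angles}

The next estimate bounds a Jacobian on the set of minimizers, in the manner of the Alexandrov-Bakelman-Pucci method \cite{cc}.

\begin{lemma}\label{le:dens}
Let $T$ be a forest of layer bonds whose trees have at most $\ell$ bonds each. Let $B$ be a semialgebraic set of angles $\phi=(\phi_e)_{e\in T}$ on which no $\sin\phi_e$ vanishes. The probability that ${\cal J}$ holds and some ground state has $\phi\in B$ is at most
\begin{equation}
(\rho\kappa)^{|T|}\int_B\prod_{e\in T}\frac{d\phi_e}{|\sin\phi_e|},\qquad\kappa=8J_*\ell^2 .
\label{eq:dens}
\end{equation}
\end{lemma}

\begin{pf}
Fix the couplings outside $T$ consistently with ${\cal J}$, and write $K$ for the couplings on $T$. Let $W(\phi)$ be the least energy of the bonds outside $T$ at given $\phi$. The ground-state angles minimize
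\[
U(\phi)=W(\phi)-\sum_{e\in T}K_e\cos\phi_e .
\]
Let $\Gamma$ be the set of $\phi\in B$ that are minimizers for some $K$ with all $|K_e|\le J_*$.

This $K$ is unique. Indeed, if $K$ and $K'$ both qualify, a configuration attaining $W(\phi)$ is a ground state for both. The currents $(K_e-K'_e)\sin\phi_e$ are then conserved on a forest, so they vanish.

We may remove from $\Gamma$ a set of lower dimension, whose image under $K(\phi)$ is null, so that what remains is open and $W$ and $K$ are smooth on it. There $K_e\sin\phi_e=-\partial_eW$. Differentiating once more gives
\begin{equation}
\sin\phi_e\,\partial_fK_e=-\partial_e\partial_fU,
\label{eq:jac}
\end{equation}
with $K$ held fixed on the right.

The Hessian of $U$ is nonnegative at a minimum. To bound it from above, realize increments $\delta\phi$ by keeping one root in each tree fixed and rotating the other sites of that tree. Leave all remaining spins alone. The rotation angles obey $\sum_x\delta\omega_x^2\le\ell^2|\delta\phi|^2$. The second variation of ${\cal H}$ is at most $8J_*\sum_x\delta\omega_x^2$. This trial energy bounds $U$ from above and equals it at $\delta\phi=0$, so the eigenvalues of the Hessian lie in $[0,\kappa]$.

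By Eq.~(\ref{eq:jac}), the Jacobian of $K(\phi)$ is at most $\kappa^{|T|}/\prod_e|\sin\phi_e|$. The density of $K$ is at most $\rho^{|T|}$, and a change of variables gives Eq.~(\ref{eq:dens}).
\end{pf}

The weight in Eq.~(\ref{eq:dens}) is not integrable at collinear angles. This is unavoidable, since an unfrustrated sample is collinear. We therefore anchor the estimate at a frustrated region.

\begin{lemma}\label{le:anchor}
Let $r=\lceil C_0\sqrt{\ln M}\,\rceil$, with $C_0$ a sufficiently large constant. With high probability, every ground state has, within distance $r$ of every layer plaquette, a layer bond with $|\sin\phi_e|\ge1/10$. This bond can be chosen away from columns $1$ and $M$.
\end{lemma}

Distances are measured in the maximum norm.

\begin{pf}
Choose $a>0$ so that $|J_e|\in[a,1.01a]$ has positive probability. Consider a block of $n\times n$ frustrated plaquettes, all of whose couplings have moduli in this range.

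Suppose that all bonds of the block have $|\sin\phi_e|<1/10$. The product of the four cosines around a plaquette is then positive, so every plaquette contains an unsatisfied bond. Its four bonds give $\sum J_e\cos\phi_e\le3.03a-0.99a=2.04a$.

A fully frustrated block also admits a configuration with $J_e\cos\phi_e=|J_e|/\sqrt2$ on every bond \cite{villain2}. This gives at least $2.82a$ per plaquette. Substituting it for the spins strictly inside the block lowers the energy by at least $0.39an^2-Can$, which is positive for a fixed large $n$. Hence every ground state has a bond of the required kind in such a block.

A given block is of this type with a fixed positive probability. Each layer plaquette has at least $r^2/C$ disjoint candidate blocks within distance $r$, away from the end columns. The probability that some plaquette has no such block is at most $Mw\,e^{-r^2/C}$. This tends to zero for large $C_0$.
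\end{pf}

A {\em chain\/} consists of a starting bond $e_*$ and an L-shaped path of at most $2r+1$ adjacent layer plaquettes. The first plaquette is entered through $e_*$. Each later one is entered through the bond it shares with its predecessor. We require that no plaquette be left through the bond by which it was entered. Each plaquette then adds two sites and three {\em new\/} bonds. We say that the chain is {\em anchored\/} if $|\sin\phi_{e_*}|\ge1/10$. On the event of Lemma~\ref{le:anchor}, every layer plaquette ends an anchored chain that stays within distance $r$ of it.

\begin{lemma}\label{le:chain}
Fix $k$, and take $k$ chains with no common sites. For each $i$, let $\psi_i$ be a new angle of the last plaquette of chain $i$. Let $\beta_i$ be an integer combination of angles that precede the new angles of this plaquette, in this chain or in earlier ones. For $\delta_i\in(0,1]$, the probability that ${\cal J}$ holds and that, in some ground state, all the chains are anchored and $|\sin(\psi_i+\beta_i)|\le\delta_i$ for all $i$ is at most
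\begin{equation}
M^{o(1)}\prod_{i=1}^k\delta_i^{1/2}.
\label{eq:chain}
\end{equation}
\end{lemma}

\begin{pf}
Consider one plaquette, with entrance angle $\phi_0$ and new angles $\phi_1,\phi_2,\phi_3$, oriented so that the four sum to zero. Put $s=|\sin\phi_0|$. Let $s_1\ge s_2\ge s_3$ be the ordered values of $|\sin\phi_j|$ for $j=1,2,3$. We claim that for any new angle $\psi$ and any constant $\beta$,
\begin{equation}
\int\frac{d\phi_1\,d\phi_2}{s_1s_2\,|\sin(\psi+\beta)|^{1/2}}\le\frac{C}{s^{1/2}} .
\label{eq:step}
\end{equation}
The measure is the same for any two of the three new angles.

Since $|\sin|$ is subadditive, $s_1\ge\max(s_2,s/3)$. The region $s_2\le t$ is covered by twelve squares of side $O(t)$, each taken in the coordinates of two new angles. On each square the integral of $|\sin(\psi+\beta)|^{-1/2}$ is at most $Ct^{3/2}$. Summing over the shells $t/2<s_2\le t$, with $t=1,\frac12,\frac14,\dots$, bounds the left side of Eq.~(\ref{eq:step}) by
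\[
C\sum_t\frac{t^{1/2}}{\max(t,s)}\le\frac{C}{s^{1/2}} .
\]

Now build a tree on each chain. Start with $e_*$, and select in each plaquette the two new bonds with the largest $|\sin\phi|$. The tree has at most $4r+3$ bonds, and its angles determine all angles of the chain.

Ground states in which a selected bond is collinear occur with probability zero. To see this, consider the first plaquette where that happens. Its entrance angle is a nontrivial signed sum of the preceding tree angles. By Lemma~\ref{le:dens}, the entrance bond is therefore almost surely not collinear. Two of the new bonds are collinear, so the third angle equals $-\phi_0$ modulo $\pi$. This is again a null event by Lemma~\ref{le:dens}, applied to the preceding tree together with that third bond.

Apply Lemma~\ref{le:dens} to each possible selection of the $k$ trees, and add the results. Bound the indicator of $|\sin(\psi_i+\beta_i)|\le\delta_i$ by $\delta_i^{1/2}|\sin(\psi_i+\beta_i)|^{-1/2}$. Then integrate backward, starting from the last plaquette of the last chain. By Eq.~(\ref{eq:step}), each plaquette leaves a factor $Cs^{-1/2}$. This is exactly the weight needed to apply Eq.~(\ref{eq:step}) to its predecessor with $\beta=0$. The final integral over $\phi_{e_*}$ is bounded because the chain is anchored.

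The result is at most $(C+C\rho\kappa)^{k(4r+3)}\prod_i\delta_i^{1/2}$. Since $r=O(\sqrt{\ln M})$ and $\ln\kappa=O(\ln\ln M)$, the prefactor is $M^{o(1)}$.
\end{pf}

\subsection{Spin and chiral stiffness}

We can now prove Theorem~\ref{th:stiff}. Take $\epsilon$ small and put $\delta=M^{-\epsilon}$. Call a plaquette {\em rigid\/} if every nonempty proper subset of its four oriented angles has a sum whose sine exceeds $\delta$ in modulus. Otherwise call it {\em soft}.

{\em A path of rigid plaquettes.\/} Let a soft plaquette end an anchored chain. After passing to the complementary subset if necessary, its offending sum is of one of three kinds: a new angle, a new angle plus the entrance angle, or the entrance angle alone. In the last case the entrance bond cannot be $e_*$, since $\delta<1/10$ for large $M$. It is then a new bond of the preceding plaquette, and we shorten the chain by one. Every soft plaquette thus produces an event of the kind treated in Lemma~\ref{le:chain}, and there are only $M^{o(1)}$ possible choices of the chain and of the sum.

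Suppose that soft plaquettes, joined by edges or corners, cross the layer from its first row to its last. Fix an integer $k>2/\epsilon$ and put $d=2r+2$. For large $M$ we have $w>kd$. The crossing then contains soft plaquettes at distances $0,d,\dots,(k-1)d$ from its first plaquette, and their chains have no common sites. There are $M^{1+o(1)}$ choices for these plaquettes and chains. By Lemma~\ref{le:chain}, the probability of a crossing is at most
\[
M^{1-k\epsilon/2+o(1)}+o(1)\to0 .
\]
By planar duality, rigid plaquettes sharing edges then connect the left end of the layer to the right end.

Two further applications of Lemma~\ref{le:chain} deal with the ends. With $k=1$, all layer plaquettes in the two end columns and in the seam, if there is one, are rigid with high probability. There are at most $3w$ of them. For the open sample, put $\phi_{\rm l}=l_2-l_1$ and $\phi_{\rm r}=r_2-r_1$. These are new angles of any chains ending in the two corner plaquettes. Taking $k=2$, $\delta_1=1$ and $\delta_2=\delta$ shows that, with high probability,
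\begin{equation}
|\sin(\phi_{\rm r}-\phi_{\rm l})|>\delta .
\label{eq:corner}
\end{equation}
We have thus found an edge-connected set ${\cal G}$ of rigid plaquettes that spans the layer and contains its end columns and the seam. All these statements hold simultaneously for all ground states.

{\em Cheap excitations preserve relative chirality.\/} Assume also Eq.~(\ref{eq:msum}), and let $\omega'$ have excess energy
\begin{equation}
\Delta<\tfrac1{32}M^{-1-5\epsilon}.
\label{eq:cheap}
\end{equation}
For $a,a'\in[0,\pi]$, concavity of the sine gives $|\cos a-\cos a'|\ge\frac12|a-a'|\sin a$. Each bond of ${\cal G}$ has $|\sin\phi_e|>\delta$. Lemma~\ref{le:bond} therefore yields
\begin{equation}
\phi'_e=\chi_e\phi_e+\xi_e,\qquad|\xi_e|\le\frac2\delta\sqrt{2m_e\Delta}<\frac\delta2 ,
\label{eq:xi}
\end{equation}
with $\chi_e=\pm1$. By Eq.~(\ref{eq:flip}), the angles with $\chi_e=-1$ on any one plaquette have a sum whose sine is less than $\delta$ in modulus. On a rigid plaquette this means that all four signs agree. Hence $\chi_e$ has a single value $\chi$ throughout ${\cal G}$.

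{\em Chiral defects.\/} Subtracting the first two rows of the chiral condition (\ref{eq:dw}) gives
\[
\chi(\phi_{\rm r}-\phi_{\rm l})+\xi_{\rm r}-\xi_{\rm l}=-\phi_{\rm r}-\phi_{\rm l}.
\]
For $\chi=1$ this implies $|\sin\phi_{\rm r}|<\delta/2$. For $\chi=-1$ it implies $|\sin\phi_{\rm l}|<\delta/2$. Both contradict rigidity. No chiral defect satisfies Eq.~(\ref{eq:cheap}), so $\Delta E_c\ge M^{-1-5\epsilon}/32$.

{\em Spin defects.\/} Suppose that a spin defect satisfies Eq.~(\ref{eq:cheap}). For O/DW conditions the same subtraction gives
\[
\chi(\phi_{\rm r}-\phi_{\rm l})+\xi_{\rm r}-\xi_{\rm l}=\phi_{\rm r}-\phi_{\rm l}.
\]
Equation~(\ref{eq:corner}) excludes $\chi=-1$. Summing Eq.~(\ref{eq:xi}) along a simple path of bonds of ${\cal G}$ from $(1,1)$ to $(M,1)$ then gives $\sum\xi_e=\pi$.

For P/AP conditions, sum instead along a simple loop in ${\cal G}$ that winds once around the cylinder. The two sums of angles are $\tau$ and $\tau+\pi$. Since $\chi\tau=\tau$, we again obtain $\sum\xi_e=\pi$.

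In both cases Eqs.~(\ref{eq:msum}) and (\ref{eq:xi}) give
\[
\pi\le\sum|\xi_e|\le2\sqrt{2\Delta}\,M^{1+2\epsilon},
\]
and thus $\Delta\ge M^{-2-4\epsilon}$. The same lower bound is immediate if Eq.~(\ref{eq:cheap}) fails. Since $\epsilon$ is arbitrary, this proves Eq.~(\ref{eq:main}).

{\em Upper bound.\/} This is the usual spin-wave estimate. Add $\pm\pi/M'$ to every horizontal bond angle of the ground state, with $M'=M-1$ for O/DW and $M'=M$ for P/AP conditions. Both signs produce a spin defect. In the mean of the two excess energies the terms odd in the twist cancel, so
\begin{equation}
\Delta E_s\le\frac{\pi^2}{2M'^2}\sum_{e\ \rm horizontal}|J_e| .
\end{equation}
Averaging over the disorder completes the proof of Theorem~\ref{th:stiff}.

The theorem also applies to very elongated samples, the limit toward which Ref.~\onlinecite{wg} extrapolates. If $w<L=M^{o(1)}$, then with high probability
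\begin{equation}
\Delta E_s\le M^{-1+\epsilon},\qquad\Delta E_c\ge M^{-1-\epsilon}.
\end{equation}
To leading order in the exponent, chiral defects in such samples are at least as costly as spin defects. In particular, under (a) and (b), the decay as $M^{-1.9}$ found for the bimodal Villain ladder \cite{nhm} cannot occur for chiral defects once the width exceeds $\lceil\ln M\rceil$.

\subsection{Domain-wall fractal dimension}

If all couplings have density at most $\rho$, Lemma~\ref{le:bond} applies to every bond. Fix $c>0$, and define the wall of an excitation as the set of bonds on which $\cos\phi_e$ changes by more than $c$. For any excitation of energy at most $\Delta$, the wall lies in the set $\{e:m_e>c^2/2\Delta\}$. The mean size of this set is at most $16\rho\Delta/c^2$ times the number of bonds.

Defects of energy $L^\theta$ in $L\times L$ samples therefore have walls of dimension
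\begin{equation}
d_s\le2+\theta .
\end{equation}
A negative stiffness exponent thus excludes space-filling walls in the same channel. The estimates $d_s=1.240(21)$ for spin walls and $d_s=1.425(12)$ for chiral walls \cite{wg} are consistent with this inequality, although they refer to bimodal couplings and to a different definition of the wall.

\section{Conclusions\label{sec:concl}}

Two elements of the numerical picture of the two-dimensional {\em XY\/} spin glass have been established. First, the ground state is unique up to O(2) for arbitrary nonzero bulk couplings, provided the perimeter couplings are generic. The reason is that a region in which two stationary states differ must end in a staircase, along which there is one more balance condition than there are spins to adjust. Second, the spin and chiral defect energies cannot decay faster than $M^{-2-\epsilon}$ and $M^{-1-\epsilon}$, respectively. The reason is that frustration keeps the spins far enough from collinear that no line across the sample allows a nearly free reflection.

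Two gaps remain. Our arguments need continuous disorder on the perimeter for uniqueness, and in a layer of logarithmic depth for the defect energies. Strictly bimodal samples would require an arithmetic substitute for this input. Furthermore, the bounds $-2\le\theta_s\le0$ and $\theta_c\ge-1$ contain the estimates of Ref.~\onlinecite{wg} but do not separate the two exponents. A proof that $\theta_s<0$, and a decision on spin-chirality decoupling, will need upper bounds on the defect energies that go beyond spin waves.

\begin{thebibliography}{99}
\bibitem{ea} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{villain} J. Villain, J. Phys. C {\bf 10}, 4793 (1977).
\bibitem{bm} A. J. Bray and M. A. Moore, J. Phys. C {\bf 17}, L463 (1984).
\bibitem{fh} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).
\bibitem{jy} S. Jain and A. P. Young, J. Phys. C {\bf 19}, 3913 (1986).
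\bibitem{rm} P. Ray and M. A. Moore, Phys. Rev. B {\bf 45}, 5361 (1992).
\bibitem{ars} J. E. Avron, G. Roepstorff, and L. S. Schulman, J. Stat. Phys. {\bf 26}, 25 (1981).
\bibitem{kt} H. Kawamura and M. Tanemura, J. Phys. Soc. Jpn. {\bf 60}, 608 (1991).
\bibitem{ka} J. M. Kosterlitz and N. Akino, Phys. Rev. Lett. {\bf 82}, 4094 (1999).
\bibitem{nhm} M. Ney-Nifle, H. J. Hilhorst, and M. A. Moore, Phys. Rev. B {\bf 48}, 10254 (1993).
\bibitem{nh} M. Ney-Nifle and H. J. Hilhorst, Phys. Rev. B {\bf 51}, 8357 (1995).
\bibitem{wg} M. Weigel and M. J. P. Gingras, arXiv:0706.0227.
\bibitem{wg0} M. Weigel and M. J. P. Gingras, Phys. Rev. Lett. {\bf 96}, 097206 (2006).
\bibitem{ns} C. M. Newman and D. L. Stein, Commun. Math. Phys. {\bf 224}, 205 (2001).
\bibitem{ans} L.-P. Arguin, C. M. Newman, and D. L. Stein, Commun. Math. Phys. {\bf 367}, 1019 (2019).
\bibitem{ch} S. Chatterjee, arXiv:2301.04112.
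\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, {\em Real Algebraic Geometry\/} (Springer, Berlin, 1998), Chaps. 2, 5 and 9.
\bibitem{cm} E. B. Curtis and J. A. Morrow, SIAM J. Appl. Math. {\bf 50}, 918 (1990).
\bibitem{aim} AIM Minimum Rank--Special Graphs Work Group, Linear Algebra Appl. {\bf 428}, 1628 (2008).
\bibitem{mvv} K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica {\bf 7}, 105 (1987).
\bibitem{cc} L. A. Caffarelli and X. Cabr\'e, {\em Fully Nonlinear Elliptic Equations\/} (American Mathematical Society, Providence, 1995).
\bibitem{villain2} J. Villain, J. Phys. C {\bf 10}, 1717 (1977).
\end{thebibliography}

\end{document}
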